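\documentclass[a4paper,10pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\BB{\mathbb{B}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\RE{\textnormal{Re}\,}
\def\IM{\textnormal{Im}\,}
\def\INT{\textnormal{int}\,}
\def\HH{\mathcal{H}}
\def\MMM{\mathcal{M}}
\def\LEBT{\mathcal{L}^{\TT}}

\newtheorem{THE}{Theorem}[section]
\newtheorem{LEM}[THE]{Lemma}
\theoremstyle{definition}
\newtheorem{RM}[THE]{Remark}

\title{A short proof of the description of complex geodesics\\ in convex tube domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Zaj\k{a}c's description of the complex geodesics of a convex tube domain by their boundary measures. The necessity of his conditions comes from one supporting hyperplane in $\RR^n\times\CC^n$, and their sufficiency from the argument principle applied to one Poisson integral. The proof uses no radial limits, no Hardy spaces and no form of the Lempert theorem.
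\end{abstract}

\section{Introduction}\label{sect_intro}

By a \emph{convex tube domain} we mean a set $D=\Omega+i\RR^n\subset\CC^n$ whose \emph{base} $\Omega=\RE D$ is a non-empty open convex subset of $\RR^n$. Let $\DD$ be the unit disc. A holomorphic map $\varphi:\DD\to D$ is a \emph{complex geodesic} for $D$ when $f\circ\varphi=\mathrm{id}_{\DD}$ for some holomorphic $f:D\to\DD$, and such an $f$ is a \emph{left inverse} of $\varphi$. For bounded convex domains, the work of Lempert \cite{lempert} and of Royden and Wong (see \cite{rwk} and \cite[Chapter 8]{jp}) characterizes geodesics by a condition on their radial limits. In a tube with unbounded base that condition is no longer sufficient, because radial limits do not detect the singular part of the measure which represents $\RE\varphi$.

Zaj\k{a}c overcame this in two papers. In \cite{z1} he characterized the geodesics of convex tubes without complex lines by a family of inequalities between measures. From that criterion he derived in \cite[Theorem 3.1]{z2} separate geometric conditions on the absolutely continuous and singular parts of the boundary measure. This description, Theorem \ref{th_main} below, is the subject of the present note. For applications see \cite{z2,pz,zw}.

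Most of the work in the known proof is done in \cite{z1}. There the gradient $h$ of a left inverse along $\varphi$ is estimated near the unit circle by a Schwarz--Pick type inequality. It is then shown to be of class $H^1$ and, through its radial limits, to be a quadratic polynomial. Next one computes the boundary measures of a family of auxiliary functions containing the product of $h$ and $\varphi$. The converse rests on an adaptation of the left inverse lemma for bounded domains. The later treatment of more general convex domains by Zaj\k{a}c and Zapa\l owski \cite{zz} uses the same tools.

We replace all of this by two observations, which involve only $\varphi(0)$ and $\varphi'(0)$. First, the pairs $(\RE\psi(0),\psi'(0))$ of discs $\psi$ in $\overline D$ form a finite-dimensional convex set, and the Schwarz lemma puts the pair of a geodesic on its boundary. The coefficients of a supporting hyperplane are the coefficients of $h$, so $h$ is a polynomial from the start. The geometric conditions follow on comparing $\varphi$ with the discs obtained by overwriting its boundary measure on a Borel set. Second, these conditions make a certain Poisson integral positive. On each circle of radius $r<1$ this gives a holomorphic function $f_r:D\to\DD$ with $f_r(\varphi(0))=0$ and $(f_r\circ\varphi)'(0)=r$, and a limit of the $f_r$ is a left inverse.

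Section \ref{sect_prelim} fixes the notation and lists the textbook facts that we use. The theorem is stated in Section \ref{sect_statement} and proved in Section \ref{sect_proof}, which ends with an account of the ideas taken from earlier work. No result of \cite{z1,z2,zz} is used in the proof.

\section{Preliminaries}\label{sect_prelim}

We keep the notation of \cite{z2}. Thus $\TT$ is the unit circle, $\LEBT$ is arc length on $\TT$, $\chi_E$ is the characteristic function of a set $E$, and $\partial\BB_n$ is the unit sphere of $\RR^n$. For $z,w\in\CC^n$ put $z\bullet w:=\sum_j z_jw_j$; for real vectors we write $\langle z,w\rangle$ instead. All measures are finite Borel measures on $\TT$. For an $n$-tuple $\mu$ of real measures and a bounded Borel map $v:\TT\to\RR^n$, the symbol $\langle v,d\mu\rangle$ stands for the measure $\sum_j v_j\,d\mu_j$.

An $n$-tuple $\mu$ of real measures is the \emph{boundary measure} of a holomorphic map $\varphi:\DD\to\CC^n$ if
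\begin{equation}\label{eq_schwarz}
\varphi(\lambda)=\frac1{2\pi}\int_{\TT}\frac{\zeta+\lambda}{\zeta-\lambda}\,d\mu(\zeta)+i\,\IM\varphi(0),\quad\lambda\in\DD.
\end{equation}
In other words, $\RE\varphi$ is the Poisson integral of $\mu$. Every $\mu$ arises in this way, and $\IM\varphi(0)$ may be prescribed freely. The maps having a boundary measure form a real vector space $\MMM^n$. The Lebesgue decomposition of $\mu$, with the singular part in polar form, reads
\begin{equation}\label{eq_decomp}
\mu=g\,d\LEBT+\varrho\,d\nu,
\end{equation}
where $g:\TT\to\RR^n$ is Borel and $\LEBT$-integrable, $\nu$ is a positive measure singular to $\LEBT$, and $\varrho:\TT\to\partial\BB_n$ is Borel.

Besides basic function theory we need three standard facts.
\begin{enumerate}[(A)]
\item The Poisson integral of a real measure is non-negative on $\DD$ iff the measure is positive (the Herglotz theorem with uniqueness; see \cite[Chapter I]{koosis}). The Poisson integral of a non-zero positive measure is strictly positive.
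\item Since $\nu$ and $\LEBT$ are mutually singular, a real measure $p\,d\LEBT+q\,d\nu$ is positive iff $p\geq0$ $\LEBT$-a.e. and $q\geq 0$ $\nu$-a.e.
\item If $C\subset\RR^N$ is convex and $p\in\partial C$, then some non-zero linear functional $\ell$ satisfies $\ell\leq\ell(p)$ on $\overline C$. Moreover, $\overline C$ is the intersection of the closed half-spaces containing $C$ (see \cite[Section 11]{rock}).
\end{enumerate}

Let $\HH^n$ be the family of entire maps $h:\CC\to\CC^n$ for which $\bar\lambda h(\lambda)$ is real on $\TT$. Comparing Fourier coefficients, one sees that these are exactly the polynomials
$$h(\lambda)=\bar a\lambda^2+b\lambda+a,\quad a\in\CC^n,\ b\in\RR^n.$$
To such an $h$ we attach the harmonic map
$$v(\lambda):=\bar a\lambda+b+a\bar\lambda\in\RR^n,\quad\lambda\in\CC,$$
which equals $\bar\lambda h(\lambda)$ on $\TT$. If $h\not\equiv0$, then $v$ has at most two zeros on $\TT$. By \eqref{eq_schwarz} we have $\RE\varphi(0)=\frac1{2\pi}\mu(\TT)$ and $\varphi'(0)=\frac1\pi\int_\TT\bar\zeta\,d\mu(\zeta)$. Hence, for every $\varphi\in\MMM^n$ with boundary measure $\mu$,
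\begin{equation}\label{eq_J}
J_h(\varphi):=\langle b,\RE\varphi(0)\rangle+\RE\big(a\bullet\varphi'(0)\big)=\frac1{2\pi}\int_\TT\langle v,d\mu\rangle.
\end{equation}

Finally, the geometry of a convex tube $D$ with base $\Omega$ enters through the sets
\begin{align*}
W_D&:=\{w\in\RR^n:\textstyle\sup_{x\in\Omega}\langle x,w\rangle<\infty\},\\
S_D&:=\{y\in\RR^n:\langle y,w\rangle\leq0\text{ for all }w\in W_D\},\\
P_D(w)&:=\{p\in\overline\Omega:\langle x-p,w\rangle<0\text{ for all }x\in\Omega\},\quad w\in\RR^n.
\end{align*}

\section{Description of complex geodesics in a convex tube domain}\label{sect_statement}

The following is \cite[Theorem 3.1]{z2}. It is stated there for tubes containing no complex affine lines, but the proof below does not need that assumption.

\begin{THE}[Zaj\k{a}c]\label{th_main}
Let $D\subset\CC^n$ be a convex tube domain with base $\Omega$, and let $\varphi\in\MMM^n$ have the boundary measure $\mu=g\,d\LEBT+\varrho\,d\nu$, written as in \eqref{eq_decomp}. The map $\varphi$ sends $\DD$ into $D$ and is a complex geodesic for $D$ if and only if some $h\in\HH^n$, $h\not\equiv0$, satisfies
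\begin{enumerate}[(i)]
\item $g(\lambda)\in P_D(\bar\lambda h(\lambda))$ for $\LEBT$-a.e. $\lambda\in\TT$,
\item $\langle\bar\lambda h(\lambda),\varrho(\lambda)\rangle\geq0$ for $\nu$-a.e. $\lambda\in\TT$,
\item $\varrho(\lambda)\in S_D$ for $\nu$-a.e. $\lambda\in\TT$,
\item $\RE\varphi(0)\in\Omega$.
\end{enumerate}
Every such $h$ also satisfies
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $\varrho(\lambda)\in S_D\cap\{\bar\lambda h(\lambda)\}^\perp$ for $\nu$-a.e. $\lambda\in\TT$,
\item $\nu(\{\lambda\in\TT:\bar\lambda h(\lambda)\in\INT W_D\})=0$,
\item $\bar\lambda h(\lambda)\in\overline{W_D}$ for all $\lambda\in\TT$.
\end{enumerate}
\end{THE}

\section{Proof of Theorem \ref{th_main} and further remarks}\label{sect_proof}

We first decide which discs stay in the tube. Let
$$\mathcal K:=\{\psi\in\MMM^n:\psi(\DD)\subset\overline D\}.$$
This set is convex and is invariant under adding imaginary constants.

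\begin{LEM}\label{lem_image}
Let $\psi\in\MMM^n$ have the boundary measure $g\,d\LEBT+\varrho\,d\nu$, written as in \eqref{eq_decomp}.
\begin{enumerate}[(a)]
\item $\psi\in\mathcal K$ iff $g\in\overline\Omega$ $\LEBT$-a.e. and $\varrho\in S_D$ $\nu$-a.e.
\item If $\psi\in\mathcal K$ and $\RE\psi(0)\in\Omega$, then $\psi(\DD)\subset D$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Among the pairs $(w,c)\in\RR^n\times\RR$ with $\langle\cdot,w\rangle\leq c$ on $\Omega$ choose a dense sequence $(w_k,c_k)$. By (C) and the density of the $w_k$ in $W_D$,
$$\overline\Omega=\bigcap_k\{x:\langle x,w_k\rangle\leq c_k\},\qquad S_D=\bigcap_k\{y:\langle y,w_k\rangle\leq0\}.$$
The function $c_k-\langle\RE\psi,w_k\rangle$ is the Poisson integral of
$$(c_k-\langle g,w_k\rangle)\,d\LEBT-\langle\varrho,w_k\rangle\,d\nu.$$
By (A) and (B), it is non-negative iff $\langle g,w_k\rangle\leq c_k$ $\LEBT$-a.e. and $\langle\varrho,w_k\rangle\leq0$ $\nu$-a.e. As there are countably many $k$, the claim follows.

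(b) Suppose that $\RE\psi(\lambda_0)\in\partial\Omega$, and take $\ell$ from (C) for this point. The harmonic function $\ell\circ\RE\psi$ attains its maximum at $\lambda_0$, so it is constant. But its value at $0$ is smaller, because $\Omega$ is open and $\ell\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Once $h$, and with it $v$, has been chosen, we write for $x\in\Omega$
\begin{equation}\label{eq_sigma}
\sigma_x:=\langle v,d\mu-x\,d\LEBT\rangle=\langle v,g-x\rangle\,d\LEBT+\langle v,\varrho\rangle\,d\nu.
\end{equation}

\smallskip\noindent\emph{Necessity.}
Let $\varphi:\DD\to D$ have a left inverse $f$. Then (iv) holds, and Lemma \ref{lem_image}(a) gives (iii) and $g\in\overline\Omega$ a.e. Consider the convex set
$$C:=\{(\RE\psi(0),\psi'(0)):\psi\in\mathcal K\}\subset\RR^n\times\CC^n.$$
It contains $(\RE\varphi(0),t\varphi'(0))$ for $t=1$, but for no $t>1$. Indeed, let $\psi\in\mathcal K$ give such a point. After adding an imaginary constant we have $\psi(0)=\varphi(0)$, and $\psi(\DD)\subset D$ by Lemma \ref{lem_image}(b). Then $f\circ\psi$ is a self-map of $\DD$ which fixes $0$ and has derivative $t$ there, so $t\leq1$ by the Schwarz lemma.

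Thus $(\RE\varphi(0),\varphi'(0))\in\partial C$. Every real linear functional on $\RR^n\times\CC^n$ has the form $(x,X)\mapsto\langle b,x\rangle+\RE(a\bullet X)$ with $a\in\CC^n$, $b\in\RR^n$. So (C) provides $h\in\HH^n$, $h\not\equiv0$, such that
\begin{equation}\label{eq_max}
J_h(\psi)\leq J_h(\varphi),\quad\psi\in\mathcal K.
\end{equation}

Fix $x\in\Omega$ and a Borel set $E\subset\TT$, and let $\psi$ have the boundary measure
$$\chi_{\TT\setminus E}\,d\mu+x\chi_E\,d\LEBT.$$
This amounts to replacing $g$ by $x$ on $E$ and restricting $\nu$ to $\TT\setminus E$, so $\psi\in\mathcal K$ by Lemma \ref{lem_image}(a). From \eqref{eq_J} and \eqref{eq_max} we get
$$\sigma_x(E)=2\pi\big(J_h(\varphi)-J_h(\psi)\big)\geq0.$$
Hence $\sigma_x$ is positive. By \eqref{eq_sigma} and (B), this gives (ii) and $\langle v,g-x\rangle\geq0$ a.e. Letting $x$ run through a countable dense subset of $\Omega$, we find that for $\LEBT$-a.e. $\lambda$ the affine function $x\mapsto\langle v(\lambda),g(\lambda)-x\rangle$ is non-negative on all of $\Omega$. Since $\Omega$ is open, it is strictly positive there whenever $v(\lambda)\neq0$. This proves (i).

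\smallskip\noindent\emph{Sufficiency.}
Assume (i)--(iv). By (i), (iii), (iv) and Lemma \ref{lem_image} we have $\varphi(\DD)\subset D$. By (i) and (ii), every $\sigma_x$, $x\in\Omega$, is positive and non-zero. Translating $D$ and $\varphi$ by the same vector shifts $g$ and $x$ equally and leaves these measures unchanged, so we may assume that $\varphi(0)=0$.

Let $u:\DD\to\CC$ be a holomorphic function with boundary measure $\langle v,d\mu\rangle$. By \eqref{eq_J} we have $\RE u(0)=\RE(a\bullet\varphi'(0))$, and we choose $\IM u(0)$ so that
\begin{equation}\label{eq_u0}
u(0)=a\bullet\varphi'(0).
\end{equation}
As $v$ is harmonic on $\CC$, the Poisson integral of $\sigma_x$ is $\RE u-\langle v,x\rangle$. So (A) yields
\begin{equation}\label{eq_pos}
\RE\big(u(\lambda)-v(\lambda)\bullet z\big)>0,\quad\lambda\in\DD,\ z\in D.
\end{equation}
Taking $\lambda=0$ and $z=0$ shows that $u(0)\neq0$.

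For $0<r<1$ define the holomorphic function
$$F_r(z,\lambda):=\lambda u(r\lambda)-(r\bar a\lambda^2+b\lambda+ra)\bullet z,\quad z\in D,\ |\lambda|<1/r.$$
For $\lambda\in\TT$ we have $F_r(z,\lambda)=\lambda\,\big(u(r\lambda)-v(r\lambda)\bullet z\big)$, and the second factor lies in the open right half-plane by \eqref{eq_pos}. By the argument principle, $F_r(z,\cdot)$ has exactly one zero $f_r(z)$ in $\DD$, and this zero is simple. The implicit function theorem shows that $f_r:D\to\DD$ is holomorphic. Since $F_r(0,0)=0$, we have $f_r(0)=0$. Differentiating the identity $F_r\big(\varphi(\tau),f_r(\varphi(\tau))\big)=0$ at $\tau=0$ gives
$$u(0)\,(f_r\circ\varphi)'(0)=r\,a\bullet\varphi'(0),$$
so $(f_r\circ\varphi)'(0)=r$ by \eqref{eq_u0}.

By the Montel theorem, along some sequence $r\to1$ the functions $f_r$ converge locally uniformly to a holomorphic $f:D\to\overline\DD$. We have $f(0)=0$, so $f(D)\subset\DD$ by the maximum principle. Also $(f\circ\varphi)'(0)=1$, and the Schwarz lemma gives $f\circ\varphi=\mathrm{id}_\DD$.

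\smallskip\noindent\emph{Conditions (v)--(vii).}
Let $h$ satisfy (i)--(iv). If $P_D(w)\neq\varnothing$, then $w\in W_D$. So (i) gives $v\in W_D$ a.e. on $\TT$, and (vii) follows by continuity. From (iii) and (vii) we get $\langle v,\varrho\rangle\leq0$ $\nu$-a.e., which together with (ii) and (iii) is (v). Finally, let $\lambda$ be a point at which (v) holds. For every $\varepsilon>0$,
$$\langle v(\lambda)+\varepsilon\varrho(\lambda),\varrho(\lambda)\rangle=\varepsilon>0,$$
so $v(\lambda)+\varepsilon\varrho(\lambda)\notin W_D$. Hence $v(\lambda)\notin\INT W_D$, which proves (vi).
\end{proof}

\begin{RM}
In the proof of necessity, the left inverse served only to exclude a disc $\psi:\DD\to D$ with $\psi(0)=\varphi(0)$ and $\psi'(0)=t\varphi'(0)$, $t>1$. Therefore every $\varphi\in\MMM^n$ with image in $D$ which is extremal in this sense has a left inverse. For tubes, this part of the Lempert theorem is thus a consequence of the argument. The same holds for the criterion of \cite{z1}: such a map $\varphi:\DD\to D$, extremal or not, is a geodesic iff for some $h\not\equiv0$ all the measures $\sigma_x$ are positive.
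\end{RM}

\begin{RM}
Several ingredients come from earlier work. Lemma \ref{lem_image}(a) is essentially \cite[Lemma 4.3]{z2}, and the passage from the measures $\sigma_x$ to (i), (ii) and (v)--(vii) follows \cite{z1,z2} with small shortcuts. Obtaining $h$ by convex duality is the idea of Royden and Wong \cite{rwk}, who work in spaces of functions. Here the separation takes place in $\RR^n\times\CC^n$, where it also determines the form of $h$. Pointwise maximization of a linear functional of the boundary values is a familiar device in Schwarz lemmas for harmonic maps; see, for instance, \cite{fk}.

Defining a left inverse as the unique zero of a function affine in $z$ goes back to Lempert \cite{lempert}. Its versions for non-smooth domains, \cite[Lemma 8.2.2]{jp} and the adaptation in \cite{z1}, are the model for counting zeros and passing to a limit. In fact, \cite[Observation 3.5]{zz} implies that $\lambda u(\lambda)=h(\lambda)\bullet\varphi(\lambda)$ when $\varphi(0)=0$, so $F_1=0$ is Lempert's equation $h(\lambda)\bullet(\varphi(\lambda)-z)=0$. Our proof does not need this identity. Because $u$ is defined by its boundary measure, the inequality \eqref{eq_pos} is immediate, and the single value \eqref{eq_u0} is all that the Schwarz lemma requires.
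\end{RM}

\end{document}
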